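\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fL}{\mathfrak L}
\newcommand{\ang}[1]{\langle #1\rangle}

\title{Classification of deformed $\cW$-algebras by associativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify associative algebras generated by finitely many currents that obey scalar exchange relations up to terms of lower spin. The structure functions are arbitrary nondegenerate power series with constant term one, and no ansatz is made for the lower terms. If ordered monomials form a basis and there is no continuous rescaling symmetry, the structure functions must be those attached by Frenkel and Reshetikhin to finite Dynkin diagrams or to the series $A_{2n}^{(2)}$. Conversely, these functions carry exactly one such algebra, with generic parameters assumed in two series. We deduce an intrinsic characterization of $\cW_{q,t}(\mathfrak{sl}_N)$, and an obstruction to completing the exchange algebras that come from $\mathcal A_{q,p}(\widehat{gl}(N)_c)$.
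\end{abstract}

\tableofcontents

\section{Introduction}

Deformed $\cW$-algebras appeared as Poisson algebras in \cite{FR96} and were quantized for $\mathfrak{sl}_N$ in \cite{SKAO,FF,AKOS}. Frenkel and Reshetikhin \cite{FR98} attached an algebra $\cW_{q,t}(\mathfrak g)$ to every simple Lie algebra and, following \cite{BL}, to the twisted series $A_{2n}^{(2)}$. In these constructions and in later ones \cite{KP,FJM,As}, a deformed Cartan matrix is given in advance and the generators are sums of vertex operators. Closed quadratic relations have been derived from such sums for $\mathfrak{sl}_N$ \cite{O01} and for $A_{2n}^{(2)}$ \cite{Ko}.

Elliptic quantum algebras are a second source of exchange relations \cite{AFRS1,AFR}. They give many structure functions, but no terms of lower spin. Avan, Frappat and Ragoucy \cite[\S7]{AFR} asked which such terms associativity allows, and whether counterterms can reduce them to central ones. Behind this lies the question of which deformed $\cW$-algebras exist at all. The earlier results known to us concern one current and a central term. For the deformed Virasoro relation, associativity determines the structure function \cite[\S3.1]{O99}. The cocycle equation for the square of that function is studied in \cite{AFRS2}.

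We solve the associativity conditions for any number of currents and arbitrary lower terms. We assume no free fields, screening operators, root system, classical limit or locality. Under the hypotheses stated in the abstract, the Dynkin diagram and the two parameters $q,t$ are forced. The list is
\[
A_n,\quad B_n,\quad C_n,\quad D_n,\quad E_6,\quad E_7,\quad E_8,\quad F_4,\quad G_2,\quad A_{2n}^{(2)},
\]
which is exactly the list of \cite{FR98}. We also prove that each case has one and only one solution.

The proof computes the deformation cohomology of the exchange algebra. It is modelled on work in finitely many variables by Matviichuk, Pym and Schedler on $q$-symmetric algebras \cite{MPS}, and by Lu and Matviichuk on log-canonical brackets \cite{LM}. The cohomological treatment of the Poincar\'e--Birkhoff--Witt property goes back to \cite{BG}. We also use permutohedra as in \cite{Ba}, and a filtration by diagonals in the manner of \cite{FS}.

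Section \ref{s:def} gives the definitions. Section \ref{s:main} states the two main theorems and applies them to the algebras of \cite{FF,AKOS} and \cite{AFR}. The deformation complex is built in section \ref{s:cx} and its cohomology is computed in section \ref{s:fus}. The theorems are proved in section \ref{s:proof}, and section \ref{s:end} lists what remains open. Two technical arguments are in the appendices.

\section{Exchange algebras and their deformations}\label{s:def}

Let $I=\{1,\dots,\ell\}$ be a set of \emph{colours}. We consider currents $T_i(z)=\sum_{k\in\ZZ}T_i[k]z^{-k}$ and formal series with complex coefficients
\begin{equation}
f_{ij}(x)=\exp\Big(\sum_{n\ge1}b_{ij}(n)\frac{x^n}{n}\Big),\qquad i,j\in I .
\end{equation}
We assume throughout that $f$ is \emph{nondegenerate}: the matrix $b(n)$ is invertible for every $n\ge1$. We put $b(-n)=b(n)^{T}$ and $a(n)=b(n)^{-1}$.

It is convenient to let each variable carry a colour. If $z,w$ have colours $i,j$, we write $T(z)=T_i(z)$ and $f(z,w)=f_{ij}(w/z)$. For lists of variables $A,B$, we write $f(A,B)$ for the product of $f(z,w)$ over $z\in A$, $w\in B$. The symbol $\oint$ takes the constant term in a variable and sums over its colour.

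The relations involve infinite sums, so a completion is needed. A word $T_{i_1}[k_1]\cdots T_{i_n}[k_n]$ has
\begin{itemize}
\item a \emph{content} $\mu\in\NN^I$, which counts its colours;
\item a \emph{mode} $k_1+\dots+k_n$;
\item a \emph{depth} $\max_{0\le j\le n}(k_{j+1}+\dots+k_n)$.
\end{itemize}
Let $\cF_{\mu,k}$ consist of the formal sums of words of content $\mu$ and mode $k$ that have finitely many terms below any given depth. Then $\cF=\bigoplus\cF_{\mu,k}$ is an algebra, and it acts on every positive energy representation of the currents. Finite sums of the $\cF_{\mu,k}$ are topologized by depth. The terms ``closed'' and ``continuous'' refer to these topologies.

A word is \emph{ordered} if $k_1\le\dots\le k_n$, with ties broken by colour. For fixed content and mode, only finitely many ordered words lie below a given depth. Let $\cO\subset\cF$ be the space of sums of ordered words.

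Fix positive integers $d_i$, which play the role of spins. A word of content $\mu$ has \emph{degree} $d\cdot\mu$. Consider relations
\begin{equation}\label{rel}
f_{ij}(w/z)\,T_i(z)T_j(w)-f_{ji}(z/w)\,T_j(w)T_i(z)=R_{ij}(z,w),
\end{equation}
where $R_{ij}(z,w)=-R_{ji}(w,z)$. The coefficient of $z^{-k}w^{-l}$ in $R_{ij}$ may be any element of $\cF$ of mode $k+l$ and degree less than $d_i+d_j$. Let $\cI_R$ be the closed ideal generated by these relations.

\begin{defn}
The algebra $\cF/\cI_R$ is a \emph{deformation} if ordered words form a topological basis of it, that is, if $\cF=\cI_R\oplus\cO$.

Two deformations are \emph{equivalent} if their ideals correspond under a substitution
\[
T_i[k]\longmapsto T_i[k]+(\text{an element of mode $k$ and degree less than $d_i$}).
\]
A deformation is \emph{semisimple} if it is not equivalent to one whose ideal is stable under a one-dimensional torus of rescalings $T_i\mapsto\lambda_iT_i$.
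\end{defn}

The choice $R=0$ gives the \emph{exchange algebra} $\cE=\cF/\cI_0$, which is the trivial deformation (lemma \ref{l:res}). Semisimplicity distinguishes $\mathfrak{sl}_N$ from $\mathfrak{gl}_N$, whose deformed $\cW$-algebra has the symmetry $T_i\mapsto\lambda^iT_i$. For $\ell=1$, semisimple just means nontrivial.

\section{The classification}\label{s:main}

\subsection{Existence and uniqueness of deformed $\cW$-algebras}

A \emph{diagram} is a matrix $m=(m_{ij})$, together with positive integers $r_i$, of one of two kinds.
\begin{itemize}
\item \emph{Dynkin type}: $2-m$ is the Cartan matrix of a simple Lie algebra, and the $r_i$ are the smallest positive integers with $r_im_{ij}=r_jm_{ji}$.
\item \emph{Tadpole}, or type $A_{2n}^{(2)}$: $m$ is the adjacency matrix of a path with $n$ vertices, except that $m_{nn}=1$. All $r_i$ equal $1$.
\end{itemize}
With $[k]_q=(q^k-q^{-k})/(q-q^{-1})$, put
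\begin{equation}\label{cartan}
\begin{aligned}
C_{ij}(n)&=(q^{r_in}t^{-n}+q^{-r_in}t^{n})\,\delta_{ij}-[m_{ij}]_{q^n},\\
\eta_i(n)&=(q^{r_in}-q^{-r_in})(t^{-n}-t^{n}).
\end{aligned}
\end{equation}
Suppose that $q,t\in\CC^*$ are not roots of unity and that $\det C(n)\ne0$ for $n\ge1$. The structure functions of \cite{FR98} are given by
\begin{equation}\label{std}
b(n)=\operatorname{diag}\big(\eta_i(n)\big)\,C(n)^{-1}.
\end{equation}
A \emph{shift} $T_i(z)\mapsto T_i(\tau_iz)$ multiplies $b_{ij}(n)$ by $(\tau_j/\tau_i)^n$. We call $f$ \emph{standard} if, after a shift and a permutation of the colours, $b$ is block diagonal with blocks of the form \eqref{std}. Each block has its own diagram and its own $q,t$.

\begin{thm}\label{t:class}
If a nondegenerate $f$ admits a semisimple deformation, for some degrees $d_i$, then $f$ is standard.
\end{thm}

For standard $f$, call $d$ \emph{admissible} if $\sum_id_im_{ij}<2d_j$ for all $j$. Such degrees exist, because $m$ has spectral radius less than $2$.

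\begin{thm}\label{t:exist}
Let $f$ be standard and $d$ admissible. Assume that $q,t$ are multiplicatively independent in every block that is a tadpole or has type $C_n$, $n\ge1$ (including $C_1=A_1$ and $C_2=B_2$).

Then the equivalence classes of deformations are in bijection with the points $c\in\CC^I$. The class $c$ is semisimple if and only if all $c_i\neq0$. Up to equivalence and rescaling, there is exactly one semisimple deformation.
\end{thm}

Both proofs are given in section \ref{s:proof}.

\begin{rmk}
For one current, theorem \ref{t:class} says that the exchange algebra is rigid unless $f$ is the deformed Virasoro function \cite{SKAO} or the Brazhnikov--Lukyanov function \cite{BL}. The hypothesis on $q,t$ in theorem \ref{t:exist} excludes coincidences between the two series, such as
\[
\frac{(1-u^{2n})(1-u^n)}{1+u^{3n}}=\frac{(1-u^n)^2}{1-u^n+u^{2n}} .
\]
\end{rmk}

\begin{rmk}
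Nondegeneracy cannot simply be dropped. For $f_{ij}=1$, every $\ZZ$-graded Lie algebra with $\ell$-dimensional components gives a deformation.
\end{rmk}

\subsection{Comparison with the free field algebras}

\begin{cor}\label{c:A}
Let $q,t$ be multiplicatively independent and $d_i=i(N-i)$. The algebra $\cW_{q,t}(\mathfrak{sl}_N)$ of \cite{FF,AKOS} is the unique semisimple deformation for the structure functions of type $A_{N-1}$.
\end{cor}

\begin{proof}
By \cite[\S2.2]{O01}, whose parameters are our $q^2,t^2$, the currents satisfy \eqref{rel}. For $i\le j$, the right side is a sum of delta functions times normally ordered products of $T_{i-k}$ and $T_{j+k}$, with $k\ge1$ and $T_0=T_N=1$. The term $k=1$ is nonzero. The $k$-th term lowers the degree by $2k(j-i+k)$.

Lemma \ref{l:res} and induction on the degree give $\cF=\cI_R+\cO$. To see that the sum is direct, use the Fock representation. There $T_i=\zeta_iY_i+\cdots$, where $Y_i$ is a vertex operator and the $\zeta_i$ are free zero-mode parameters. The omitted terms have lower degree in $\zeta$, for $\deg\zeta_i=d_i$. If an element of $\cO$ acts as zero, then each of its top degree components of fixed content vanishes under $T_i\mapsto Y_i$. This map factors through $\cE$ and sends the series $\Phi(w)$ of lemma \ref{l:res} to ${:}Y(w_1)\cdots Y(w_n){:}$. By nondegeneracy, the matrix elements of this product span all symmetric Laurent polynomials of the given content. So the top components are zero.

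Finally, the smallest loss of degree is $2$. It occurs exactly in the terms $T_iT_i\to T_{i-1}T_{i+1}$. By remark \ref{r:lead} these terms have nonzero cohomology classes, which are the coordinates $c_i$ of section \ref{s:ex}.
\end{proof}

The next statement answers the question of \cite{AFR} about counterterms.

\begin{cor}
Suppose that $\ell\ge2$ and that $b$ does not split into blocks. Then no deformation has $R$ nonzero and scalar. In particular, for $N\ge3$ no equivalence makes the lower terms of the algebra in corollary \ref{c:A} central.
\end{cor}

\begin{proof}
By remark \ref{r:lead} and proposition \ref{p:hom}, a nonzero scalar $R$ gives a fusion, of some colour $i$, with no outputs. Equation \eqref{fusion} then gives $a_{ji}(n)=0$ for all $j\ne i$ and $n\ne0$. Hence the colour $i$ splits off.
\end{proof}

\subsection{Comparison with the elliptic exchange algebras}

Write $\mathsf q,\mathsf p,\mathsf p^*$ for the parameters of the elliptic quantum algebra, with $0<|\mathsf q|<1$. Put $\mathsf s=-\mathsf p^{1/2}$ and $\mathsf s_*=-(\mathsf p^{*})^{1/2}$. On the surface $\mathsf s^m\mathsf s_*^n=\mathsf q^{-N}$, the first current of \cite{AFR} has the exchange function
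\begin{equation}\label{Y}
\cY_{m,n}(x)=\prod_{k=1}^{|n|}\frac{\cU(\mathsf s_*^{k-1}x)}{\cU(\mathsf s_*^{-k}x)}\ \prod_{k=1}^{|m|}\frac{\cU(\mathsf s^{-k}x)}{\cU(\mathsf s^{k-1}x)} .
\end{equation}
Here $\cU$ is meromorphic on $\CC^*$, has its zeros and poles in $\pm\mathsf q^{\ZZ}$, and satisfies $\cU(x)=\cU(1/x)=\cU(\mathsf q^Nx)$.

\begin{cor}
Let $m,n\ne0$, let $\mathsf p,\mathsf q$ be multiplicatively independent, and suppose that $\cY_{m,n}$ is not constant. Let $f$ be nondegenerate, with $f_{11}$ meromorphic on $\CC$ and $f_{11}(x)/f_{11}(1/x)=\cY_{m,n}(x)$. Then $f$ admits no semisimple deformation.
\end{cor}

\begin{proof}
The two factors $\cU(x)$ in \eqref{Y} cancel. The other factors are finite and nonzero on $\pm\mathsf q^{\ZZ}$, and
\[
\cY_{m,n}(1)=\cU(\mathsf s^{m})/\cU(\mathsf s_*^{n})=1 .
\]
Being elliptic and nonconstant, $\cY_{m,n}$ has a zero $\alpha$. It lies in $\pm\mathsf s^k\mathsf q^\ZZ$ or $\pm\mathsf s_*^k\mathsf q^\ZZ$ for some $k\neq0$. So the zeros $\alpha$ and $\alpha\mathsf q^N$ generate a group of rank two.

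By theorem \ref{t:class}, it suffices to show that $f$ is not standard. Suppose it is, and let $L\subset\CC^*$ be generated by the parameters $q,t$ of the block containing the colour $1$. By \eqref{std}, $b_{11}\det C=E$, where $\det C$ and $E$ are Laurent polynomials in $q,t$.

Let $F$ be the formal sum of the points $\beta\in\CC^*$, each weighted by the order of the pole of $f_{11}$ at $1/\beta$. It has finitely many terms outside any disc around $0$. Such sums form a ring, in which $F\det C=E$. Over $\CC$, the sums supported on $L$ form a product of integral domains, one for each character of the torsion subgroup of $L$. The element $\det C$ is nonzero in each factor, since $\det C(k)\ne0$ for all $k\ge1$. Applying this to each coset of $L$, we see that $F$ is supported on $L$. Hence $L$ has rank two, and $q,t$ are independent.

Now $\det C$ is a Laurent polynomial in a single monomial $P$. One has $P=q/t$ for simply laced diagrams and tadpoles. For $B_k$, $C_k$, $F_4$, $G_2$, direct expansion gives
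\[
P=q^{2k-1}t^{-k},\qquad q^{k+1}t^{-k},\qquad q^6t^{-4},\qquad q^4t^{-2}
\]
respectively. The part of $F$ supported on $P^{\ZZ}$ is therefore the expansion, at $0$ or at $\infty$, of a rational function of $P$. This function is invariant under $P\mapsto1/P$, so its two expansions have the same constant term. That term is $1$, because the expansion of $b_{11}$ in powers of $t$ is $1-q^{-2r_1}+O(t)$.

Thus $f_{11}$ has a simple pole at $x=1$. It follows that $\cY_{m,n}(1)=-1$, a contradiction.
\end{proof}

\section{The deformation complex}\label{s:cx}

\subsection{A resolution of the exchange algebra}

For $n\ge1$, introduce a series $e(y_1,\dots,y_n)$, antisymmetric in its coloured variables, with $e(y_1)=T(y_1)$. Its coefficient of $\prod y_j^{-k_j}$ is regarded as a single letter. This letter has mode $\sum k_j$, the content of $y$, and homological degree $n-1$. Let $\Omega=\bigoplus_{h\ge0}\Omega_h$ be the free algebra on these letters, completed by depth as before. Thus $\Omega_0=\cF$.

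Replacing a letter by a word of the same mode never lowers the depth. So mode-preserving derivations and homomorphisms can be defined freely on letters, and they are continuous. Define an odd derivation by
\begin{equation}\label{partial}
\partial e(y)=\sum_{y=A\sqcup B}(-1)^{|A|-1}\operatorname{sgn}(A,B)\,f(A,B)\,e(A)\,e(B).
\end{equation}
The sum is over splittings into two nonempty sublists, and $\operatorname{sgn}$ is the sign of the shuffle. In particular $\partial e(z,w)$ is the left side of \eqref{rel}.

\begin{lemma}\label{l:res}
\begin{enumerate}
\item One has $\partial^2=0$, and $\Omega$ has no homology in positive degrees.
\item One has $\cF=\partial\Omega_1\oplus\cO$. There is a linear map $\sigma:\cF\to\Omega_1$ with $x-\partial\sigma x\in\cO$ for all $x$, which preserves content and mode and does not lower depth. Hence $\partial\Omega_1=\cI_0$.
\item The series $\Phi(w)=\prod_{j<k}f(w_j,w_k)\,T(w_1)\cdots T(w_n)$ is symmetric in $\cE$. The elements of $\cE$ of given content and mode are, uniquely, arbitrary formal combinations of the corresponding coefficients of $\Phi$.
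\end{enumerate}
\end{lemma}

The proof is in appendix \ref{a:res}.

\subsection{Deformations as differentials}

A derivation has \emph{charge} $\gamma\in\ZZ^I$ if it lowers the content by $\gamma$. Its \emph{drop} is then $d\cdot\gamma$. Let $\fL^h_\gamma$ be the space of mode-preserving continuous derivations of $\Omega$ of charge $\gamma$ that lower the homological degree by $h$. Put
\[
\fL=\prod_{d\cdot\gamma>0}\fL_\gamma .
\]
Only finitely many factors act nontrivially on a given letter. So $\fL$ is a differential graded Lie algebra, with differential $[\partial,\cdot\,]$. From now on all charges have positive drop.

\begin{prop}\label{p:mc}
Equivalence classes of deformations correspond bijectively to derivations $D=\partial+\rho$ with $\rho\in\fL^1$ and $D^2=0$, taken up to conjugation by $\exp\fL^0$. The correspondence is $R(z,w)=-\rho\,e(z,w)$. If $R$ has only drops $\ge k$, then $\rho$ can be chosen with the same property.
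\end{prop}

\begin{proof}
Any $R$ defines $D$ on $\Omega_1$, with $D\Omega_1\subset\cI_R$. For $x\in\cF$, the element $x-D\sigma x$ lies in $\cO$ modulo lower degree. Iterating gives
\begin{equation}\label{reduce}
x=Du+o,\qquad o\in\cO,\qquad \deg u\le\deg x,
\end{equation}
with $o$ depending continuously on $x$.

Suppose that $D^2=0$ on $\Omega$, and that $Du$ is a nonzero element of $\cO$, with $u$ of minimal degree. The top part of $u$ is killed by $\partial$, so it equals $\partial v$ for some $v$. Then $u-Dv$ has smaller degree and the same image, which is impossible. Hence $\cF=D\Omega_1\oplus\cO$. The ideal $D\Omega_1$ is closed by \eqref{reduce}, so it equals $\cI_R$, and we have a deformation.

Conversely, start from a deformation. Suppose that $D$ has been defined on $\Omega_{\le h}$, $h\ge1$, with $D^2=0$. We claim:
\begin{quote}
$(*)$ If $z\in\cI_R$, or if $z\in\Omega_j$ is a $D$-cycle with $0<j<h$, then $z=Du$ with $\deg u\le\deg z$.
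\end{quote}
The first case follows from \eqref{reduce}. In the second, the top part of $z$ is $\partial v$ for some $v$; subtract $Dv$ and use induction on the degree. Now let $e$ be a letter of homological degree $h+1$. The element $z=D\partial e=\rho\,\partial e$ has degree less than that of $e$, and $(*)$ applies to it. Put $De=\partial e-u$. This extends $D$ with $D^2=0$, and it respects a lower bound on the drops.

An element of $\exp\fL^0$ that conjugates $D$ to $D'$ restricts to an equivalence on $\cF$. Conversely, let $g$ be an equivalence, and extend it to $\Omega$ by induction. For a letter $e$, apply $(*)$ to write $gDe-D'e=D'u$ with $\deg u<\deg e$, and put $ge=e+u$. Then $gD=D'g$ and $\log g\in\fL^0$.
\end{proof}

We shall use two standard facts, obtained by looking at the terms of drop $k$.
\begin{enumerate}
\item[(a)] If two solutions of $D^2=0$ agree in drops less than $k$, their difference in drop $k$ is a cocycle.
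\item[(b)] Conjugation by $\exp\psi$, with $\psi$ of drop $k$, changes $\rho$ in drop $k$ by the coboundary $-[\partial,\psi]$. It does not change smaller drops.
\end{enumerate}
Infinite products of such conjugations, with $k$ increasing, are finite on each element of $\Omega$.

\subsection{A complex of Laurent polynomials}

Consider two lists of coloured variables: \emph{inputs} $y$ and \emph{outputs} $w$. Their charge is the content of $y$ minus the content of $w$. Put
\begin{equation}
\theta_j(n)=\sum_{y_k\text{ of colour }j}y_k^n-\sum_{w_k\text{ of colour }j}w_k^n ,
\end{equation}
so that the vector $\theta(0)$ is the charge. For $z$ of colour $i$, put
\begin{equation}\label{G}
\begin{aligned}
G^+(z)&=\frac{f(z,y)}{f(z,w)}=\exp\sum_{n\ge1}\big(b(n)\theta(n)\big)_i\frac{z^{-n}}{n},\\
G^-(z)&=\frac{f(y,z)}{f(w,z)}=\exp\sum_{n\ge1}\big(b(-n)\theta(-n)\big)_i\frac{z^{n}}{n},
\end{aligned}
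\end{equation}
and let $\Gamma(z;y;w)=G^+(z)-G^-(z)$.

Fix $\gamma$. Let $K_n$ be the space of Laurent polynomials $F(y;w)$, defined for all colourings of charge $\gamma$ with $n$ inputs, that are antisymmetric in $y$ and symmetric in $w$. Since $\gamma$ has a positive entry, $K_0=0$. Define $\mathsf d:K_{n+1}\to K_n$ by
\begin{equation}
(\mathsf dF)(y;w)=\oint_z\Gamma(z;y;w)\,F(z,y;z,w).
\end{equation}
The series $\Gamma$ is unchanged when the same variable is added to $y$ and to $w$. Together with antisymmetry, this gives $\mathsf d^2=0$. The map $\mathsf d$ preserves the homogeneous degree of polynomials.

\begin{prop}\label{p:dual}
For $h\ge0$, the space $H^h(\fL_\gamma)$ is dual to the part of $H_{h+1}(K)$ of homogeneous degree zero.
\end{prop}

\begin{proof}
The kernel $\mathcal N$ of $\Omega\to\cE$ is a closed acyclic ideal. Derivations with values in $\mathcal N$ form an acyclic subcomplex. Indeed, for a cocycle $\varphi$ one solves $[\partial,\psi]=\varphi$ on $e(y_1,\dots,y_n)$ by induction on $n$, and each step asks for a primitive of a cycle of $\mathcal N$.

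By lemma \ref{l:res}, an element of degree $n-1$ of the quotient complex is an assignment
\[
e(y_1,\dots,y_n)\longmapsto\oint_w\kappa(y;w)\,\Phi(w).
\]
Here $\kappa$ is any formal distribution of charge $\gamma$ and homogeneous degree zero, antisymmetric in $y$ and symmetric in $w$. Under $F\mapsto\oint\kappa F$, these distributions are exactly the linear forms on the degree zero part of $K_n$.

To find the differential, apply the assignment to $\partial e(y_0,\dots,y_n)$. In \eqref{partial}, only the terms with $|A|=1$ or $|B|=1$ survive in $\cE$. Moreover
\[
T(z)\Phi(w)=f(z,w)^{-1}\Phi(z,w),\qquad \Phi(w)T(z)=f(w,z)^{-1}\Phi(z,w).
\]
Writing $\hat y_j$ for the list with $y_j$ omitted, we obtain
\[
\sum_{j=0}^n(-1)^j\oint_w\kappa(\hat y_j;w)\,\Gamma(y_j;\hat y_j;w)\,\Phi(y_j,w).
\]
This is $n+1$ times the transpose of $\mathsf d$.
\end{proof}

\begin{rmk}\label{r:lead}
The components of $R$ of smallest drop define cocycles. If the positive entries of $\gamma$ add up to $2$, then $K_1=0$. A component of such a charge therefore has a nonzero class as soon as its image in $\cE$ is nonzero.
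\end{rmk}

\section{Fusions and cohomology}\label{s:fus}

\subsection{The fusion equations}

Let $\Pi(A,B)$ be the product of $u-v$ over all pairs $u\in A$, $v\in B$ of the same colour. Let $B_s$ be the ring of Laurent polynomials in $(y;w)$, of charge $\gamma$ and with $s$ inputs, that are symmetric in $y$ and in $w$. It has one direct factor for each possible content of $y$.

Let $J_s\subset B_s$ be the ideal generated by the coefficients in $z$ of
\begin{equation}
\Gamma(z;y;w)\,\Pi(z,y),
\end{equation}
for all colours of $z$. Let $Z_s(\gamma)$ be its set of zeros. The ideal is homogeneous, so $Z_s(\gamma)$ is stable under simultaneous dilation of the variables. We call a point of $Z_2(\gamma)$ a \emph{fusion}.

An \emph{exponential sum} is a finite linear combination of functions $n\mapsto\alpha^n$ on $\ZZ$, with $\alpha\in\CC^*$. These sums form the group ring of $\CC^*$. An exponential sum that vanishes for all $n\ge1$ is zero.

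\begin{lemma}\label{l:fus}
\begin{enumerate}
\item The sets $Z_0(\gamma)$ and $Z_1(\gamma)$ are empty.
\item Each point of $Z_2(\gamma)$ or $Z_3(\gamma)$ has at least two inputs of one colour $i$, called its colour. It satisfies
\begin{equation}\label{fusion}
\theta_j(n)=a_{ji}(n)\,\eta(n)\qquad(j\in I,\ n\neq0).
\end{equation}
Here $\eta(n)=\sum_k(y_k^n-x_k^n)$, the sum runs over the inputs of colour $i$, and the numbers $x_k$ satisfy $\prod x_k=\prod y_k$. Conversely, these equations define a point of $Z_s(\gamma)$.
\item A fusion of colour $i$ has $\gamma_i\in\{1,2\}$, and $\eta(n)\neq0$ for $n\neq0$.
\item Let $(\theta,\eta)$ be a fusion of colour $i$ and charge $\gamma$. Let $(\theta',\eta')$ be a point of $Z_2(\gamma')$ or $Z_3(\gamma')$ of the same colour. Then $\theta'_j\eta=\theta_j\eta'$ for all $j$, and $\gamma'$ is a multiple of $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
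Let $z$ have colour $i$, and suppose that $k$ inputs have this colour. The series $G^+(z)\Pi(z,y)$ is $z^k$ plus lower powers of $z$. The series $G^-(z)\Pi(z,y)$ is a power series with the same constant term as $\Pi(z,y)$. They agree exactly when both equal a polynomial $\prod_{l=1}^k(z-x_l)$ with that constant term. By \eqref{G}, this says
\[
\big(b(n)\theta(n)\big)_i=\sum_l(y_l^n-x_l^n)\qquad(n\ne0).
\]
The right side is zero if $k\le1$. If no colour occurs twice among the inputs, then $\theta(n)=0$ for $n\ne0$. This gives $\gamma=\theta(0)=0$, which is excluded. Among three inputs, at most one colour is repeated. This proves 1 and 2.

For a fusion, $\gamma_i\le2$ and $\gamma_j\le0$ for $j\ne i$. Since $d\cdot\gamma>0$, we have $\gamma_i\ge1$. Also
\[
\eta(n)=y_1^n\big(1-(x_1/y_1)^n\big)\big(1-(x_2/y_1)^n\big).
\]
If this vanishes at some $n\ne0$, it vanishes at all multiples of $n$. Then so does $\theta$, and again $\gamma=0$. This proves 3.

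Equation \eqref{fusion} gives $\theta'_j\eta=\theta_j\eta'$ and $\theta'_j\theta_i=\theta_j\theta'_i$ for $n\ne0$. These are identities of exponential sums, so they also hold at $n=0$. This proves 4.
\end{proof}

The derivation of \eqref{fusion} is equally valid in the ring $B_2/J_2$, with $x_1+x_2$ defined as a coefficient of the polynomial above.

\subsection{Homology in low degrees}

\begin{prop}\label{p:hom}
One has $H_1(K)=0$, and $H_2(K)\cong B_2/J_2$ up to a shift of homogeneous degree on each direct factor. If $Z_2(\gamma)$ and $Z_3(\gamma)$ are empty, then $H_3(K)=0$.
\end{prop}

\begin{proof}
For $F\in K_n$ and $0\le s\le n$, put
\[
\operatorname{res}_sF(z;y;w)=F(z,y;z,w),
\]
where $z$ has $n-s$ entries and $y$ has $s$ entries. Let $K^0=K$, and let $K^s_n$ be the kernel of $\operatorname{res}_{s-1}$, with $K^s_n=0$ for $s>n$. This is a decreasing filtration. It is preserved by $\mathsf d$, because the repeated variables cancel from $\Gamma$.

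Let $\Delta(y)$ be the antisymmetric function that equals the product of the Vandermonde determinants of the colours when $y$ is sorted by colour. For $F\in K_n^s$, the function $\operatorname{res}_sF$ is antisymmetric in $(z,y)$. It also vanishes when an entry of $y$ equals an entry of $w$ of the same colour. Therefore
\begin{equation}\label{res}
\operatorname{res}_sF=\Delta(y)\,\Pi(y,w)\,\Pi(z,y)\,g(z;y;w),\qquad g\in B_s\otimes\Lambda^{n-s}V,
\end{equation}
where $V$ is the space of Laurent polynomials in one coloured variable. By appendix \ref{a:int}, every $g$ occurs.

Hence $K^s/K^{s+1}$ is $B_s\otimes\Lambda^{\bullet-s}V$. Its differential is contraction with the $B_s$-linear form
\[
u\longmapsto\oint_z\Gamma(z;y;w)\,\Pi(z,y)\,u(z),
\]
whose image is $J_s$. This is a Koszul complex, and its lowest homology is $B_s/J_s$, in degree $s$. If $Z_s(\gamma)$ is empty, the form takes the value $1$ on some $u\in B_s\otimes V$. Exterior multiplication by $u$ then contracts the complex.

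By lemma \ref{l:fus}, $K^2\subset K$ is thus a quasi-isomorphism. Since $K^s$ vanishes in degrees below $s$, we obtain $H_1(K)=0$ and $H_2(K)=H_2(K^2/K^3)=B_2/J_2$. If $Z_2(\gamma)$ and $Z_3(\gamma)$ are empty, then $K^4\subset K$ is a quasi-isomorphism, and $H_3(K)=0$.
\end{proof}

\section{Proof of Theorems \ref{t:class} and \ref{t:exist}}\label{s:proof}

Write $\ang\alpha$ for the exponential sum $n\mapsto\alpha^n-\alpha^{-n}$. For an exponential sum $A$ with integer coefficients, let $|A|_+$ be the sum of its positive coefficients.

\subsection{Proof of Theorem \ref{t:class}}

\emph{Step 1: every colour has a fusion.}
Let $\Sigma$ be the semigroup generated by the charges of fusions, and let $D=\partial+\rho$ represent the deformation. Suppose that all components of $\rho$ of drop less than $k$ have charge in $\Sigma$. By $D^2=0$, a component of drop $k$ and charge $\gamma\notin\Sigma$ is a cocycle. Since $Z_2(\gamma)$ is empty, propositions \ref{p:dual} and \ref{p:hom} show that it is a coboundary. It can be removed by (b). By induction, we may assume that all charges of $\rho$ lie in $\Sigma$.

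Fusions of the same colour have proportional charges. If some colour had no fusion, $\Sigma$ would lie in a rational hyperplane. A one-dimensional torus of rescalings would then commute with $D$, contrary to semisimplicity.

\medskip
\emph{Step 2: the diagram.}
Choose a fusion of each colour $j$, and dilate it so that its inputs are $y_j^{\pm1}$. Its function $\eta$ is then
\[
\eta_j(n)=y_j^n+y_j^{-n}-x_j^n-x_j^{-n},
\]
which is even in $n$. Its vector $\theta$ is the $j$-th column of the matrix
\[
C_{ij}(n)=(y_j^n+y_j^{-n})\,\delta_{ij}-M_{ij}(n),
\]
where $M_{ij}(n)$ is the sum of the $n$-th powers of the outputs of colour $i$. Let $m_{ij}=M_{ij}(0)$ be their number.

Equation \eqref{fusion} reads $a_{ij}(n)=C_{ij}(n)/\eta_j(n)$. So $C(n)$ is invertible for $n\ne0$, and \eqref{std} holds. It remains to bring $C$ and the $\eta_j$ to the form \eqref{cartan}. The symmetry $a_{ij}(n)=a_{ji}(-n)$ and the positivity of the drops give
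\begin{equation}\label{sym}
M_{ij}(n)\,\eta_i(n)=M_{ji}(-n)\,\eta_j(n),\qquad \sum_id_im_{ij}<2d_j .
\end{equation}
In particular $m_{ij}=0$ if and only if $m_{ji}=0$. We may treat each connected component of $m$ separately.

If all $m_{ii}=0$, then $2-m$ is a generalized Cartan matrix. We use Vinberg's criterion: an indecomposable generalized Cartan matrix that sends some positive vector to a positive vector is of finite type \cite[Ch.~4]{Kac}. By \eqref{sym} this applies to the transpose of $2-m$. So $m$ is of Dynkin type.

If some $m_{ii}\neq0$, consider the doubled matrix $\left(\begin{smallmatrix}0&m\\m&0\end{smallmatrix}\right)$. It is connected, has zero diagonal, and satisfies the same inequality. So it is of Dynkin type, and exchanging the two halves is an automorphism with no fixed vertex. Only $A_{2n}$ has such an automorphism. Hence $m$ is a tadpole.

\medskip
\emph{Step 3: the parameters.}
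Two operations are available. A shift multiplies $C_{ij}(n)$ by $(\tau_j/\tau_i)^n$. A \emph{sign change} dilates the $j$-th fusion by $-1$, which multiplies $\eta_j$ and the $j$-th column of $C$ by $(-1)^n$.

Apart from a possible loop, the graph is a tree. Choose a root $o$ as follows. For a tadpole, take the vertex with the loop. If there is a multiple bond, take the vertex $o$ with $m_{oj}\ge2$ for some $j$. Otherwise take any vertex.

In the tadpole case, \eqref{sym} shows that the single exponential $M_{oo}$ is even. A sign change makes it $1$. In all cases, choose $q,t$ with $y_o=q/t$ and $x_o=qt$. Then $\eta_o=\ang q\ang{t^{-1}}$. By lemma \ref{l:fus}, neither $q$ nor $t$ is a root of unity.

Now move away from the root. If $j$ is a child of $i$, then $m_{ji}=1$, and we choose $\tau_j$ so that $M_{ji}=1$. By \eqref{sym},
\begin{equation}\label{child}
\eta_j=M_{ij}\,\eta_i ,
\end{equation}
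so $M_{ij}$ is even. If $m_{ij}=1$, a sign change at $j$ gives $M_{ij}=1$ and $\eta_j=\eta_i$. These operations do not alter entries already fixed.

There remains the multiple bond, where $i=o$ and $k=m_{oj}$ is $2$ or $3$. An even sum of two exponentials is $\alpha^n+\alpha^{-n}$ or $1+(-1)^n$. The latter is excluded, since $\eta_j(1)\neq0$. An even sum of three exponentials becomes $\alpha^{2n}+1+\alpha^{-2n}$ after a sign change. In both cases $M_{oj}$ is the sum of the $\alpha^{en}$ for $e=k-1,k-3,\dots,1-k$.

We claim that $\alpha^2\in\{q^{\pm2},t^{\pm2}\}$. In $M_{oj}\eta_o$, the positive terms are $\alpha^ey_o^{\pm1}$ and the negative terms are $\alpha^{e'}x_o^{\pm1}$. Two of them cancel only if $\alpha^{e-e'}\in\{q^{\pm2},t^{\pm2}\}$. If the claim fails, this requires $|e-e'|=4$. For $k=2$ nothing cancels, so $|\eta_j|_+=4$. For $k=3$ the terms with $e=0$ do not cancel, so
\[
|\eta_j|_+=2+\big|(\alpha^{2n}+\alpha^{-2n})\,\eta_o\big|_+>2 ,
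\]
because the last exponential sum is nonzero and its coefficients add up to zero. Both cases contradict $|\eta_j|_+=2$.

The substitutions $(q,t)\mapsto(t^{-1},q^{-1})$ and $(q,t)\mapsto(-q,-t)$ preserve $\eta_o$. Using them, we may assume $\alpha=q^{\pm1}$. Then $M_{oj}(n)=[k]_{q^n}$, and \eqref{child} gives $\eta_j=\ang{q^k}\ang{t^{-1}}$.

Thus $\eta_i=\ang{q^{r_i}}\ang{t^{-1}}$ at every vertex. Its positive terms give $y_i=(q^{r_i}/t)^{\pm1}$. We have obtained \eqref{cartan}, so $f$ is standard. \qed

\subsection{The fusions of standard structure functions}

Assume the hypotheses of theorem \ref{t:exist}, and perform the shift that gives \eqref{std}. The $i$-th column of $C$ defines the \emph{standard fusion} of colour $i$. Its charge $\gamma^{(i)}$ is the $i$-th column of $2-m$. These charges have positive drop and are linearly independent.

\begin{lemma}\label{l:std}
\begin{enumerate}
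\item The set $Z_2(\gamma)$ is empty unless $\gamma=\gamma^{(i)}$ for some $i$. In that case $B_2/J_2=\CC[\xi^{\pm1}]$, where $\xi=\eta(1)$ has homogeneous degree one.
\item The set $Z_3(\gamma)$ is empty if $\gamma=\sum\nu_j\gamma^{(j)}$ with $\nu\in\NN^I$ and $\sum\nu_j\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(\theta,\eta)$ be a point of $Z_s(\gamma)$ of colour $i$, with $s=2$ or $3$. By lemma \ref{l:fus},
\begin{equation}\label{prop}
\gamma=\lambda\gamma^{(i)}\ \text{ for some }\lambda,\qquad \theta_i\,\eta_i=C_{ii}\,\eta .
\end{equation}
For part 2 it suffices to show that $\lambda<2$.

When $q,t$ are multiplicatively independent, $C_{ii}$ and $\eta_i$ are coprime in $\ZZ[q^{\pm1},t^{\pm1}]$. The integral group ring of $\CC^*$ is free over this ring. So in that case \eqref{prop} implies
\begin{equation}\label{div}
\theta_i=A\,C_{ii},\qquad \eta=A\,\eta_i
\end{equation}
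for an exponential sum $A$ with integer coefficients.

\medskip
\emph{Case $m_{ii}=0$.} Here $2\lambda=\gamma_i\le s$, so $\lambda<2$.

Let $s=2$. If $\gamma_i=1$, all entries of $\gamma^{(i)}$ are even. This happens only at the long simple root of a block $C_n$, $n\ge1$. There \eqref{div} applies and gives $\gamma_i=2A(0)$, a contradiction. So $\gamma=\gamma^{(i)}$, and no output has colour $i$.

In $B_2/J_2$, put $u=y_1+y_2$, $v=x_1+x_2$ and $p=y_1y_2$. The element $\xi=u-v$ vanishes at no point of $Z_2(\gamma)$, so it is a unit. Equation \eqref{fusion} for $j=i$ and $n=1,2$ reads
\[
u=a_{ii}(1)\,\xi,\qquad u^2-2p=a_{ii}(2)\,(u^2-v^2).
\]
Hence $u,v\in\CC\xi$, and the unit $p$ lies in $\CC\xi^2$. It follows that $\eta(n)$ and all the $\theta_j(n)$ lie in $\CC\xi^n$. The $\theta_j(n)$ generate the ring, since they are, up to sign, the power sums of the variables of each colour. So $B_2/J_2$ is a graded quotient of $\CC[\xi^{\pm1}]$. It is nonzero because of the standard fusion, and therefore equals $\CC[\xi^{\pm1}]$.

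\medskip
\emph{Case $m_{ii}=1$.} Now \eqref{div} holds, with $C_{ii}(n)=y^n+y^{-n}-1$ and $y=q/t$. In particular $A(0)=\gamma_i=\lambda$.

Let $L$ be the group generated by $q^2,t^2$. Then $y\notin L$, and $\eta_i$ is supported on the coset $yL$. A nonzero integral multiple of $\eta_i$ supported on one coset has $|\cdot|_+\ge2$. Indeed, after translation it is a Laurent polynomial in $q^2,t^2$ that vanishes to second order at $(1,1)$, which a difference of two monomials does not.

Since $|\eta|_+\le3$, the sum $A$ is supported on a single coset of $L$. The two parts $(y^n+y^{-n})A$ and $-A$ of $\theta_i$ then lie on different cosets. Hence
\[
s\ \ge\ |\theta_i|_+\ \ge\ 2\lambda+|{-A}|_+ .
\]
This gives $\lambda<2$. If $s=2$, then $\lambda=1$ and $A$ has no negative coefficient, so $A$ is a single exponential. By \eqref{div} and \eqref{fusion}, $Z_2(\gamma)$ is then the dilation orbit of the standard fusion. The function $\xi$ identifies this orbit with $\CC^*$.

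It remains to show that $B_2/J_2$ is reduced. Let $w_0$ be the output of colour $i$. Equation \eqref{fusion} for $j=i$ and $n=\pm1$, together with $\eta(-1)=\eta(1)/p$, gives $p=w_0^2$.

Take a tangent vector at the standard fusion, and subtract a dilation so that it fixes $w_0$. It then fixes $p$. The inputs $y^{\pm1}$ are distinct, and so are the numbers $x^{\pm1}$, where $x=qt$. So the variations have the form
\[
\dot\theta_i=n\,\epsilon\ang y,\qquad \dot\eta=n\big(\epsilon\ang y-\epsilon'\ang x\big),\qquad \epsilon,\epsilon'\in\CC .
\]
Equation \eqref{fusion} gives $\epsilon\ang y\,\eta_i=C_{ii}\,(\epsilon\ang y-\epsilon'\ang x)$. As $C_{ii}$ is coprime to $\ang y\eta_i$, we get $\epsilon=\epsilon'=0$. Then all $\dot\theta_j$ vanish, and the vector is zero. The tangent space is therefore that of the orbit, and the ring is reduced.
\end{proof}

\subsection{Proof of Theorem \ref{t:exist}}\label{s:ex}

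Lemma \ref{l:std} and propositions \ref{p:dual} and \ref{p:hom} give the following.
\begin{itemize}
\item $H^0(\fL)=0$.
\item $H^1(\fL_\gamma)$ is one-dimensional if $\gamma=\gamma^{(i)}$ for some $i$, and is zero otherwise.
\item $H^2(\fL_\gamma)=0$ if $\gamma=\sum\nu_j\gamma^{(j)}$ with $\nu\in\NN^I$ and $\sum\nu_j\ge2$.
\end{itemize}

\emph{Existence.} We construct $\rho_\nu\in\fL^1$ of charge $\sum\nu_j\gamma^{(j)}$ for each nonzero $\nu\in\NN^I$. When $\sum\nu_j=1$, take a cocycle with nonzero class. For the other $\nu$, solve recursively
\[
[\partial,\rho_\nu]=-\frac12\sum_{\nu'+\nu''=\nu}[\rho_{\nu'},\rho_{\nu''}].
\]
The right side is a cocycle by the Jacobi identity, so a solution exists. Then
\[
D(c)=\partial+\sum_\nu c^\nu\rho_\nu
\]
has square zero for every $c\in\CC^I$. The sum is finite on each letter.

\emph{Completeness.} Suppose that a solution $D$ agrees with $D(c)$ in drops less than $k$. By (a), their difference in drop $k$ is a cocycle. Changing those $c_i$ with $d\cdot\gamma^{(i)}=k$ makes it a coboundary, and does not affect smaller drops. By (b), we can then remove it. By induction, $D$ is conjugate to some $D(c)$.

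\emph{Distinctness.} Suppose that $g=\exp\psi$ conjugates $D(c)$ to $D(c')$, with $c\neq c'$. Let $k'$ be the least value of $d\cdot\gamma^{(i)}$ with $c_i\ne c'_i$, and let $k$ be the least drop in $\psi$. If $k<k'$, the component of $\psi$ of drop $k$ is a cocycle. It therefore equals $[\partial,\chi]$ for some $\chi$ of drop $k$. The automorphism $\exp(-[D(c),\chi])$ commutes with $D(c)$, and composing $g$ with it increases $k$. So we may assume $k\ge k'$. Then the part of $D(c')-D(c)$ of drop $k'$ is a coboundary, contrary to the choice of $k'$.

\emph{Rescalings.} A rescaling $\lambda\in(\CC^*)^I$ sends the class $c$ to the class $(\lambda^{-\gamma^{(i)}}c_i)_{i\in I}$. The $\gamma^{(i)}$ are linearly independent. So the points with all $c_i\ne0$ form one orbit with finite stabilizers, and these classes are semisimple. If some $c_i=0$, a one-dimensional torus commutes with $D(c)$, and the class is not semisimple. \qed

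\section{Conclusion}\label{s:end}

For nondegenerate scalar exchange relations, associativity recovers the Dynkin diagram, the deformed Cartan matrix and the algebra itself. Two questions are left open.

The first concerns realizations. The algebras of theorem \ref{t:exist} are constructed by generators and relations, and we have identified them with the free field algebras only for $\mathfrak{sl}_N$. In the other types their first-order terms are supported on the standard fusions, so they are local. We have not proved that all higher terms can be chosen local, nor that the algebra is the commutant of the screening operators of \cite{FR98}. By uniqueness, any free field algebra that is a semisimple deformation must coincide with it.

The second concerns the hypotheses. The normalization $f_{ij}(0)=1$ is what forces the two inputs of a fusion to have the same colour. Other constant terms would allow fusions between different colours, and should lead to a longer list. Degenerate structure functions are not covered either. For $N>2$, these include the factorizations of the exchange functions of \cite{AFR} obtained by fusing a single series $f_{11}$. The two-sided expansions of \cite{AFRS2} also fall outside our setting.

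\appendix

\section{Proof of Lemma \ref{l:res}}\label{a:res}

Let $\partial_0$ be the derivation \eqref{partial} for $f=1$. Define a linear map by
\[
\Psi\big(e(A_1)\cdots e(A_k)\big)=\prod_{j<l}f(A_j,A_l)\ e(A_1)\cdots e(A_k).
\]
Call the numbers $k_{j+1}+\dots+k_n$ in the definition of depth the \emph{suffix sums} of a word. Each nonconstant term of the product raises some suffix sums and lowers none. Only finitely many terms give prescribed increases. So $\Psi$ is well defined on $\Omega$ and does not lower depth. The same holds for its inverse, obtained by replacing $f$ with $1/f$. From \eqref{partial}, $\partial\Psi=\Psi\partial_0$.

For a multiset $S$ of pairs (colour, Fourier index), let $\Omega_S$ be spanned by the words whose letters together carry exactly $S$. It is finite-dimensional and stable under $\partial_0$. If the pairs are distinct, these words correspond to ordered set partitions of $S$. Then $(\Omega_S,\partial_0)$ is the cellular chain complex of the permutohedron \cite[\S3.1]{Ba}. In general it is the complex of coinvariants under the finite group that permutes equal pairs. Hence $\partial_0^2=0$, and the homology of $\Omega_S$ is $\CC$, in degree zero.

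We need the same statement for the subcomplex of words of depth $\ge N$, whenever it is nonzero. For $B\subset S$, let $k(B)$ be the sum of its indices. If $N\le\max(0,k(S))$, the subcomplex is all of $\Omega_S$. Otherwise it comes from the union of the facets $(S\setminus B\,|\,B)$ with $k(B)\ge N$.

A family of these facets meets exactly when the sets $B$ form a chain, and it then meets in a face. By the nerve theorem, the union is homotopy equivalent to the poset of such $B$. Let $S_+$ be the set of pairs with positive index. The comparisons $B\supset B\cap S_+\subset S_+$ contract this poset. Taking coinvariants is exact, so the claim follows.

The kernel of the augmentation $\Omega_S\to\CC$ therefore has a contracting homotopy that does not lower depth. These homotopies extend to the completion. Transporting them by $\Psi$ proves part 1. It also shows that $\cF/\partial\Omega_1$ consists, for each content and mode, of all formal sums of the coefficients $\Phi_S$ of $\Phi$.

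Let $W_S$ be the ordered word that carries $S$. Sorting a word does not lower any suffix sum. So modulo $\partial\Omega_1$, the word $W_S=\Psi(\Psi^{-1}W_S)$ equals $\Phi_S$ plus a combination of other $\Phi_{S'}$. Each $W_{S'}$ that occurs has no smaller depth and a strictly larger total of suffix sums. Below any given depth, this is a finite unitriangular matrix.

Thus $\cO\to\cF/\partial\Omega_1$ is bijective, and the projection $\pi:\cF\to\cO$ does not lower depth. Define $\sigma x$ by applying the homotopy to $x-\pi x$. The ideal $\partial\Omega_1=\ker\pi$ is closed, so it equals $\cI_0$. This proves parts 2 and 3. \qed

\section{An interpolation formula}\label{a:int}

We show that every $g$ occurs in \eqref{res}. After dividing $F$ by the function $\Delta$ of all its inputs, we may work with symmetric functions.

First take one colour, and let $z$ have $k$ entries. Let $g(z;y;w)$ be a Laurent polynomial, symmetric in each of its three lists. We need $F(Y;W)$, symmetric in $Y$ and in $W$, such that
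\[
F(z,y;z,w)=\Pi(y,w)\,g(z;y;w).
\]
Symmetric Laurent polynomials are generated by the power sums of positive and negative order. Each power sum of $w$ is that of $(z,w)$ minus that of $z$. So there is a Laurent polynomial $\tilde g(z;y;W)$, symmetric in each list, with $\tilde g(z;y;(z,w))=g(z;y;w)$. Put
\[
F(Y;W)=\sum_{Y=A\sqcup B,\ |A|=k}\frac{\Pi(B,W)}{\Pi(B,A)}\ \tilde g(A;B;W).
\]
This function is symmetric in $Y$, with at most simple poles on the diagonals. Hence it is a Laurent polynomial. At $Y=(z,y)$ and $W=(z,w)$, only the term $A=z$ survives, and it has the required value. Because of the factor $\Pi(y,w)$, the function $F$ vanishes when $k+1$ inputs are identified with outputs.

For several colours, suppose that $z$ has $k_i$ entries of colour $i$, with $\sum k_i=n-s$. By linearity we may assume that $g$ is a product over colours, and we take the product of the lifts above. Any other colouring of $n-s$ identified pairs uses more than $k_i$ pairs of some colour $i$. So does any colouring of $n-s+1$ pairs. The product vanishes in all these cases. It therefore gives an element of $K^s_n$ with the prescribed restriction.

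\end{document}
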